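\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uh}{\mathbb{H}_+}
\newcommand{\h}{\mathbb{H}_\pm}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gr}{\mathrm{Graph}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
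\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Modular Existential Closedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aslanyan recently proved that every broad and free subvariety of
$\C^n\times\C^n$ meets the graph of the modular $j$-function on $\C\setminus\R$.
His proof rests on Ratner's orbit closure and equidistribution theorems and on
the Ax--Schanuel theorem. We give a shorter proof which uses none of them. Its
deepest input is the classical equidistribution of horocycles on the modular
surface. The argument yields a Zariski dense set of solutions, and it needs
freeness only for the first $n$ coordinates.
\end{abstract}

\maketitle

\section{Introduction and overview}

A system of equations built from addition, multiplication and the modular
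$j$-function ought to have a complex solution unless it is overdetermined. This
expectation was made precise by Aslanyan and Kirby \cite{AK} and is known as
\emph{Modular Existential Closedness}. Aslanyan \cite{Asl} showed that it fails
for $j$ on the upper half-plane, and proved it for $j$ on both half-planes. The
purpose of this paper is to give a simpler proof of his theorem.

\subsection{Setup and the main result}

Write $\uh$ for the upper half-plane and $\h:=\C\setminus\R$. We extend $j$ to
$\h$ by the rule $j(-z)=j(z)$, which agrees with Schwarz reflection, and put
\[ \gr(j):=\{(z_1,\dots,z_n,j(z_1),\dots,j(z_n)) : z_1,\dots,z_n\in\h\}. \]

\begin{definition*}
A family of functions $F_1,\dots,F_N$ is \emph{free} if no $F_k$ is constant and
there is no identity $F_k=qF_l$ with $k\ne l$ and $q\in\PGL_2(\Q)$.

Let $V\subseteq\C^n\times\C^n$ be an irreducible algebraic variety, with
coordinate functions $x_1,\dots,x_n$, $y_1,\dots,y_n$.
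\begin{itemize}
\item $V$ is \emph{broad} if $\C(x_i,y_i:i\in I)$ has transcendence degree at
least $|I|$ over $\C$ for every $I\subseteq\{1,\dots,n\}$.
\item $V$ is \emph{free} if the family $x_1,\dots,x_n$ is free, no $y_i$ is
constant, and no two of the $y_i$ satisfy a modular equation.
\end{itemize}
\end{definition*}

\begin{theorem}[Modular Existential Closedness]\label{thm:main}
Suppose that the irreducible variety $V\subseteq\C^n\times\C^n$ is broad and
that the family $x_1,\dots,x_n$ is free on $V$. Then $V\cap\gr(j)$ is Zariski
dense in $V$. In particular, every broad and free variety meets $\gr(j)$.
\end{theorem}

For free $V$ this is \cite[Thm.~1.1 and Cor.~1.2]{Asl}. The conditions that
freeness puts on the $y_i$ turn out to be unnecessary.

\subsection{Earlier work}

Eterovi\'c and Herrero \cite{EH} treated varieties on which $x_1,\dots,x_n$ are
algebraically independent, by applying Rouch\'e's theorem close to the real axis.
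Gallinaro \cite{Gal} brought Ratner's theorem \cite{Rat91} into the subject in
order to handle products $L\times W$ with $L$ cut out by real M\"obius relations.
Differential and blurred versions of the problem were solved in \cite{AEK} and
\cite{AK}.

The only proof of the general case that we know of is the one in \cite{Asl}. It
uses Ratner's theorems in powers of $\mathrm{PSL}_2(\R)$ to obtain an
approximation theorem in several variables, in which the variables approach the
real axis at different speeds. It also uses the Ax--Schanuel theorem of Pila and
Tsimerman \cite{PT} twice: to parametrise the equations, and to show that a
limiting system has an isolated solution.

\subsection{Overview of the proof and two auxiliary theorems}

We keep the plan of \cite{Asl}. One puts the equations in triangular form,
substitutes for those inputs of $j$ that stay away from the real axis, magnifies
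the remaining equations at a real point, and applies Rouch\'e's theorem. We carry
this out using only the next two statements, both of which are proved here.

\begin{theorem}[Approximation]\label{thm:approx}
Let $F_1,\dots,F_N$ be holomorphic functions of one variable near $r\in\R$, real
on the real axis. Suppose that all $F_k'(r)$ are positive, and that the numbers
$F_k(r)$ are irrational and lie in distinct $\PGL_2(\Q)$-orbits. Then for any
$h_1,\dots,h_N\in\SL_2(\R)$ there are a rotation $\kappa\in\SO_2(\R)$, real
numbers $r_s\to r$, positive numbers $\eps_s\to0$ and matrices
$\gamma_{k,s}\in\SL_2(\Z)$ such that, for every $k$,
\[ \gamma_{k,s}\bigl(F_k(r_s)+\eps_sF_k'(r)z\bigr)\longrightarrow h_k\kappa z
\quad\text{locally uniformly for } z\in\uh . \]
\end{theorem}

\begin{theorem}[Towers]\label{thm:tower}
Let $\Omega\subseteq\C^d$ be a domain with coordinates $\bz$, and let
$f_1,\dots,f_n\colon\Omega\to\h$ be a free family of holomorphic functions.
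Suppose that each $f_k$ is algebraic over $\C(\bz,j(f_1),\dots,j(f_{k-1}))$. Then
$j(f_1),\dots,j(f_n)$ are algebraically independent over $\C(\bz)$.
\end{theorem}

Neither statement is new in substance: the first follows from Ratner's theorems
(cf.\ \cite[\S6]{Asl} and \cite{Yang}), and the second from Ax--Schanuel. The
savings come from the following observations.

\begin{enumerate}
\item All variables can be magnified at the same rate. A first-order Taylor
expansion then reduces the approximation to a single real line.
\item Each $h_k$ can be rotated about a prescribed value. A suitable choice makes
the Jacobian of the limiting system non-zero, so no transcendence result is
needed to isolate its solution.
\item For Theorem~\ref{thm:approx} one need not classify orbit closures. Thanks
to the cusp, one of the $N$ horocycles can be taken periodic. The others
generate a weakly mixing system, which is automatically independent of it.
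\item Theorem~\ref{thm:tower} follows from Theorem~\ref{thm:approx}, by
continuing the functions to a natural boundary.
\end{enumerate}

Several devices are borrowed. The statement of Lemma~\ref{lem:basis} is
essentially \cite[Lem.~4.2]{Asl}, which Aslanyan learnt from Kirby. The recursion
in Lemma~\ref{lem:chart} and the osculating M\"obius maps in
\S\ref{subsec:induction} are also from \cite{Asl}. Lemma~\ref{lem:limit} is a
simple case of the linearisation method of Dani and Margulis \cite{DM}. The
dichotomy in Lemma~\ref{lem:wm}, and the shearing argument that proves it, come
from Ratner's early work on joinings \cite{Rat83}. For cocompact lattices, Shah
\cite{Shah} gave a direct proof of the orbit closure theorem in products by a
different method. Statements of Ax--Lindemann type have been derived from
homogeneous dynamics in \cite{UY,LM}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} lists the results that we quote, and
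Section~\ref{sec:example} works through an example. In Section~\ref{sec:main} we
deduce Theorem~\ref{thm:main} from Theorems~\ref{thm:approx} and~\ref{thm:tower}.
These are proved in Sections~\ref{sec:approx} and~\ref{sec:tower} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Tuples are written in boldface, $\iu$ is the imaginary unit, and $\M(S)$ is the
field of meromorphic functions on a connected complex manifold $S$. Recall that
$j\colon\uh\to\C$ is surjective and $\SL_2(\Z)$-invariant, has a simple pole at
the cusp, and is unramified over $\C\setminus\{0,1728\}$.

Let $F_1,\dots,F_N$ be a free family of holomorphic functions which are real on
an open box in $\R^m$. A point $\br$ of the box is \emph{general} for the family
if all $dF_k(\br)$ are non-zero and the numbers $F_k(\br)$ are irrational and lie
in distinct $\PGL_2(\Q)$-orbits. Almost every point is general, since we are
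excluding the zeros of countably many non-zero analytic functions.

\subsection{Algebra and complex analysis}

\begin{fact}[Rado \cite{Rado}]\label{fact:rado}
Let $A_1,\dots,A_n$ be finite subsets of a field extension of $\C$. If
$\bigcup_{i\in I}A_i$ has transcendence degree at least $|I|$ for every $I$, then
there are $a_i\in A_i$ with $a_1,\dots,a_n$ algebraically independent over $\C$.
\end{fact}

\begin{fact}[Rouch\'e; see {\cite[Ch.~IV, \S18]{Shabat}}]\label{fact:rouche}
Let $\Psi_s\to\Psi$ be a uniformly convergent sequence of holomorphic maps from
an open subset of $\C^N$ to $\C^N$. If $\Psi$ has an isolated zero, then $\Psi_s$
has a zero for all large $s$.
\end{fact}

\begin{fact}[{\cite[Thm.~8.9]{For}}]\label{fact:cover}
Let $S$ be a connected Riemann surface and $Q$ a monic irreducible polynomial
over $\M(S)$. There are a connected branched covering $S'\to S$ of degree
$\deg Q$ and a function in $\M(S')$ whose values on a generic fibre are the roots
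of $Q$. The covering is unbranched wherever $Q$ has holomorphic coefficients and
simple roots.
\end{fact}

\subsection{The horocycle flow}

Put $\Gamma:=\SL_2(\Z)$ and $X:=\Gamma\backslash\SL_2(\R)$. The group $\SL_2(\R)$
acts on $X$ on the right, and diagonally on $X^N$. The \emph{horocycle flow} is
the action of $u_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$.
All measures are probability measures, and the words \emph{periodic},
\emph{ergodic} and \emph{mixing} refer to this flow. A point $\Gamma g$ is
periodic exactly when $g(\infty)\in\Q\cup\{\infty\}$.

\begin{fact}[{\cite{DS}; see \cite[Ch.~11]{EW}}]\label{fact:horo}
Haar measure on $X$ is mixing. If $x\in X$ is not periodic, then
$\frac1L\int_0^L\phi(xu_t)\,dt$ tends to the Haar integral of $\phi$ as
$L\to\infty$, for every $\phi\in C_c(X)$.
\end{fact}

An invariant measure is \emph{weakly mixing} if the flow has no non-constant
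eigenfunction in $L^2$. Mixing implies weak mixing, and weak mixing is preserved
by products.

\section{An example}\label{sec:example}

The last step of the proof is already visible in the equation $j(z^2)=j(z)+1$.
Near a suitable $\tau\in\uh$ there is a holomorphic function $\phi$, with values
in $\uh$, such that $j\circ\phi=j+1$. Choose $h_1,h_2\in\SL_2(\R)$ with
$h_1\iu=\tau$ and $h_2\iu=\phi(\tau)$. After composing $h_2$ with a rotation
about $\iu$, we may assume that $h_2'(\iu)\ne\phi'(\tau)h_1'(\iu)$.

Apply Theorem~\ref{thm:approx} to $z$ and $z^2$ at a transcendental $r>0$, and
substitute $z=r_s+\eps_s\xi$. Near $\xi=\iu$ we get
\[ \gamma_{2,s}(z^2)-\phi(\gamma_{1,s}z)\longrightarrow
h_2\kappa\xi-\phi(h_1\kappa\xi). \]
The limit has a simple zero at $\iu$, whatever $\kappa$ is. So for large $s$ the
left-hand side has a zero, and there $j(z^2)=j(z)+1$.

\section{Proof of the main theorem}\label{sec:main}

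Let $V$ be as in Theorem~\ref{thm:main}, and put $d:=\dim V\geq n$. We choose a
triangular basis of $\C(V)$, use it to solve some of the equations $y_i=j(x_i)$
by substitution, and solve the others as in the example.

\subsection{A triangular basis}

\begin{lemma}\label{lem:basis}
After renumbering the pairs $(x_i,y_i)$, the field $\C(V)$ has a transcendence
basis $x_1,\dots,x_m,y_{m+1},\dots,y_n,e_{n+1},\dots,e_d$ such that, for
$m<k\le n$, the function $x_k$ is algebraic over
$\C(\be,x_1,\dots,x_m,y_{m+1},\dots,y_{k-1})$.
\end{lemma}

\begin{proof}
By broadness and Fact~\ref{fact:rado}, we can pick one function from each pair so
as to get an algebraically independent set. Do so with as many $x_i$ as possible,
say $x_1,\dots,x_m,y_{m+1},\dots,y_n$, and complete this set to a basis by $\be$.

Consider the matrix $(\partial x_k/\partial y_l)_{m<k,l\le n}$ of derivatives
with respect to this basis. Its principal minors vanish, as otherwise we could
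exchange some of the $y_k$ for the corresponding $x_k$. Draw an arrow $k\to l$
whenever $\partial x_k/\partial y_l\ne0$, allowing $k=l$. A shortest directed
cycle would have no chords, and so would give a non-zero principal minor. Hence
there are no cycles, and we can renumber so that $\partial x_k/\partial y_l=0$
for $l\ge k$. This is the assertion.
\end{proof}

\subsection{Analytic maps}

Take coordinates $\bz=(z_1,\dots,z_m)$ and $\bw=(w_{m+1},\dots,w_d)$ on $\C^d$,
and put $\Sigma:=\R^m\times\C^{d-m}$. Below, $\Omega$ is a polydisc centred on
$\Sigma$, and \emph{shrinking} it means passing to a smaller such polydisc,
possibly with another centre. A non-zero holomorphic function cannot vanish on
all of $\Omega\cap\Sigma$. So by shrinking $\Omega$ we can remove the zeros and
poles of any non-zero meromorphic function. Applying this to the coefficients and
the discriminant, we can make any separable polynomial over $\M(\Omega)$ split.

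\begin{lemma}\label{lem:chart}
There are $\Omega$, a set $T\subseteq\{m+1,\dots,n\}$ and a $\C$-embedding
$\C(V)\to\M(\Omega)$, taking $x_i$ and $y_i$ to holomorphic functions $F_i$ and
$G_i$, such that:
\begin{enumerate}
\item[(a)] for $l\le m$, $F_l=z_l$;
\item[(b)] for $k\in T$, $G_k=w_k$, while $F_k$ depends only on $\bz$ and is real
for real $\bz$;
\item[(c)] for all other $k$, $F_k(\Omega)\subseteq\h$ and $G_k=j(F_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $x_l\mapsto z_l$ for $l\le m$ and $e_i\mapsto w_i$ for $i>n$. We extend
the embedding to $x_k$ and $y_k$ for $k=m+1,\dots,n$ in turn.

Since $x_k$ is algebraic over the field already embedded, the embedding extends
to it after shrinking. This gives $F_k$. If $F_k$ is real on $\Omega\cap\Sigma$,
then it is independent of $\bw$ by the open mapping theorem; we put $k$ in $T$
and set $G_k:=w_k$. Otherwise we shrink until $F_k(\Omega)\subseteq\h$ and set
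$G_k:=j(F_k)$.

The functions $F_i$ of type (c) obtained so far form a free family, because the
$x_i$ do, and they satisfy the hypothesis of Theorem~\ref{thm:tower} in the
variables $(\bz,\bw)$. Hence the corresponding $G_i$ are algebraically
independent over $\C(\bz,\bw)$. It follows that
$\bz,w_{n+1},\dots,w_d,G_{m+1},\dots,G_k$ are algebraically independent, so we
may send $y_k$ to $G_k$.

Finally, $\C(V)$ is a finite extension of the field reached at $k=n$, and the
embedding extends to it after shrinking.
\end{proof}

The functions $F_i,G_i$ define a map $\Omega\to V$. As it comes from an embedding
of $\C(V)$, we can shrink $\Omega$ so that its image avoids any given proper
subvariety of $V$. Put $R:=\{1,\dots,m\}\cup T$. To prove Theorem~\ref{thm:main}
it now suffices to find a solution in $\Omega$ of
\begin{equation}\label{eq:system}
j(F_i(\bz))=G_i(\bz,\bw),\qquad i\in R.
\end{equation}
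We may assume that $R$ is non-empty.

\subsection{The limit equations}

Choose $(\br,\bth)\in\Omega\cap\Sigma$ such that $\br$ is general for
$(F_i)_{i\in R}$ and no non-constant $G_i$ takes the value $0$ or $1728$ at
$(\br,\bth)$. Near this point we can write $G_i=j\circ\tau_i$, with $\tau_i$
holomorphic and $\uh$-valued. For $k\in T$, the function $\tau_k$ depends on
$w_k$ alone and has non-zero derivative. Fix $w_i=\theta_i$ for $i\notin T$, so
that from now on $\bw,\bth\in\C^T$.

Let $\ell_i$ be the real linear form $dF_i(\br)$, and choose $\ba\in\R^m$ with
$\ell_i(\ba)\ne0$ for all $i\in R$. Replacing $F_i$ by $-F_i$ does not affect
\eqref{eq:system}, so we may assume that $\ell_i(\ba)>0$. Put
$\lambda_i:=\ell_i/\ell_i(\ba)$. Then $\lambda_i(\iu\ba)=\iu$ for all $i\in R$,
and $\lambda_l(\bxi)=\xi_l/a_l$ for $l\le m$.

\begin{lemma}\label{lem:simple}
There are $h_i\in\SL_2(\R)$, $i\in R$, such that for every $\kappa\in\SO_2(\R)$
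the map
\[ \Psi(\bxi,\bw):=\bigl(h_i\kappa(\lambda_i(\bxi))-\tau_i(\br,\bw)\bigr)_{i\in R} \]
vanishes at $(\iu\ba,\bth)$ and has non-zero Jacobian determinant there.
\end{lemma}

\begin{proof}
For $\bc\in\C^R$, let $\Delta(\bc)$ be the Jacobian determinant of
$(c_i\lambda_i(\bxi)-\tau_i(\br,\bw))_{i\in R}$ at $(\iu\ba,\bth)$. It is a
homogeneous polynomial of degree $m$ in $\bc$. If $c_l=1$ for $l\le m$ and
$c_k=0$ for $k\in T$, then the Jacobian matrix is triangular with non-zero
diagonal entries. So $\Delta\ne0$.

As $h_i$ runs over the matrices with $h_i\iu=\tau_i(\br,\bth)$, the derivative
$c_i:=h_i'(\iu)$ runs over a circle. A non-zero polynomial cannot vanish on a
product of infinite sets, so we can choose such $h_i$ with $\Delta(\bc)\ne0$.
Since $\kappa$ fixes $\iu$, the map $\Psi$ vanishes at $(\iu\ba,\bth)$, and its
Jacobian determinant there is $\kappa'(\iu)^m\Delta(\bc)$.
\end{proof}

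\subsection{The final step}

Apply Theorem~\ref{thm:approx} to the functions $t\mapsto F_i(\br+t\ba)$,
$i\in R$, at the point $t=0$, with the $h_i$ of Lemma~\ref{lem:simple}. This gives
$\kappa$, $r_s\to0$, $\eps_s\to0$ and $\gamma_{i,s}$. Put
$\bz_s(\bxi):=\br+r_s\ba+\eps_s\bxi$. Uniformly for bounded $\bxi$ we have
$\bz_s(\bxi)\to\br$ and
\[ F_i(\bz_s(\bxi))=F_i(\br+r_s\ba)+\eps_s\ell_i(\ba)\bigl(\lambda_i(\bxi)+o(1)\bigr). \]
Therefore the maps
\[ \Psi_s(\bxi,\bw):=\bigl(\gamma_{i,s}F_i(\bz_s(\bxi))-\tau_i(\bz_s(\bxi),\bw)\bigr)_{i\in R} \]
converge to $\Psi$ uniformly near $(\iu\ba,\bth)$. By Lemma~\ref{lem:simple} and
Fact~\ref{fact:rouche}, $\Psi_s$ has a zero $(\bxi,\bw)$ there for large $s$. At
the point $(\bz_s(\bxi),\bw)$ we have $\gamma_{i,s}F_i=\tau_i$, hence $F_i\in\uh$
and $j(F_i)=G_i$, for all $i\in R$. This solves \eqref{eq:system} and proves
Theorem~\ref{thm:main}. \qed

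\section{Proof of the approximation theorem}\label{sec:approx}

Call a point $(\Gamma g_1,\dots,\Gamma g_N)\in X^N$ \emph{free} if the M\"obius
maps $g_1,\dots,g_N$ form a free family. This property is preserved by the
diagonal action of $\SL_2(\R)$. We prove two lemmas on invariant measures, and
then deduce Theorem~\ref{thm:approx} by induction on $N$.

\subsection{Two lemmas on invariant measures}

\begin{lemma}\label{lem:limit}
Let $x\in X^N$ be free. The set of limit points of $xu_t$ as $t\to+\infty$
carries an ergodic measure for which almost every point is free. Its $k$-th
marginal is Haar measure if $x_k$ is not periodic, and is the uniform measure on
the orbit of $x_k$ otherwise.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:horo}, the marginals of the averages along
$\{xu_t:0\le t\le L\}$ converge to the stated measures. So a subsequence of the
averages converges to an invariant probability measure $\mu$ on the set of limit
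points. The marginals of $\mu$ are ergodic, hence are shared by almost all its
ergodic components. It remains to show that the non-free points form a $\mu$-null
set.

Fix $k\ne l$ and an integer $M\geq1$. Let $\Lambda$ be the set of integer
matrices of determinant $M$, scaled by $M^{-1/2}$. For
$y=(\Gamma g_1,\dots,\Gamma g_N)$ put $E(y):=g_k^{-1}\Lambda g_l$, a well-defined
closed discrete set of matrices. The point $y$ is non-free exactly when
$I\in E(y)$ for some choice of $k,l,M$. So it suffices to show that
$\{y\in O:I\in E(y)\}$ is null for each relatively compact open $O\subseteq X^N$.

We use the maximum norm on matrices. Choose $\delta>0$ so small that the open
$\delta$-ball about $I$ contains no element of $E(x)$, and contains at most one
element of $E(y)$ for each $y\in O$. For $\eta<\delta$, let $O_\eta$ be the open
set of $y\in O$ for which $E(y)$ meets the open $\eta$-ball about $I$.

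For $A\in E(x)$ put $P_A(t):=u_{-t}Au_t-I$. Its entries are polynomials of degree
at most $2$, and $E(xu_t)=\{I+P_A(t):A\in E(x)\}$. Consider the finitely many
intervals $J$ that are components of the sets
$\{t\in[0,L]:\|P_A(t)\|<\delta\}$, each labelled by its $A$. At the left endpoint
of $J$ we have $\|P_A\|=\delta$. By Lagrange interpolation, the part of $J$ on
which $\|P_A\|<\eta$ therefore has length at most $c\sqrt{\eta/\delta}\,|J|$,
where $c$ is an absolute constant.

Pass to a minimal subfamily of these intervals with the same union. It covers no
point more than twice. A time $t$ with $xu_t\in O_\eta$ lies in exactly one of
the original intervals, so this interval has been kept, and its label satisfies
$\|P_A(t)\|<\eta$. Such times thus have total length at most
$2c\sqrt{\eta/\delta}\,L$. Hence $\mu(O_\eta)\le2c\sqrt{\eta/\delta}$, and we let
$\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:wm}
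An ergodic measure $\mu$ on $X^N$ whose $N$ marginals are all Haar measure is
weakly mixing.
\end{lemma}

\begin{proof}
For $N=1$ this is Fact~\ref{fact:horo}. For $N>1$, we may assume by induction
that the projection $\nu$ of $\mu$ to the first $N-1$ factors is weakly mixing.
By the theorems of Birkhoff and Egorov, there is a compact set $K$ with
$\mu(K)>0$ such that, for each $\phi\in C_c(X^N)$,
\begin{equation}\label{eq:birkhoff}
\frac1L\int_0^L\phi(pu_t)\,dt\longrightarrow\int\phi\,d\mu
\quad\text{uniformly for }p\in K.
\end{equation}

\medskip\noindent\textbf{Case 1.} All fibres of $K\to X^{N-1}$ are finite.

The mass that a point receives from the conditional measure on its fibre is then
positive almost everywhere on $K$. It is an invariant function, hence constant.
So the conditional measures are uniform on finite sets of a fixed size $e$, and
the flow permutes these sets. Let $\chi$ be an eigenfunction for $\mu$ of
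frequency $\lambda$. By ergodicity we may take $|\chi|=1$. The product of the $e$
values of $\chi$ on a fibre is an eigenfunction for $\nu$ of frequency
$e\lambda$. Thus $\lambda=0$, and $\chi$ is constant.

\medskip\noindent\textbf{Case 2.} Some fibre of $K\to X^{N-1}$ is infinite.

Write $p*g$ for the result of multiplying only the last coordinate of $p$ by $g$.
By compactness, $K$ contains points $p$ and $p*g_s$ with $g_s\to I$ and
$g_s\ne I$. If
$g_s=\left(\begin{smallmatrix}a_s&b_s\\c_s&d_s\end{smallmatrix}\right)$, then
\begin{equation}\label{eq:shear}
(p*g_s)u_t=(pu_t)*\begin{pmatrix}a_s-c_st&q_s(t)\\c_s&d_s+c_st\end{pmatrix},
\qquad q_s(t):=b_s+(a_s-d_s)t-c_st^2.
\end{equation}
We claim that $\mu$ is invariant under $y\mapsto y*u_b$ for some $b\ne0$.

If some $g_s$ equals $u_b$, this follows at once from \eqref{eq:birkhoff} and
\eqref{eq:shear}. Otherwise $q_s$ is non-constant for large $s$. Let $L_s$ be the
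first positive time at which $|q_s|=1$, so that $L_s\to\infty$. The polynomials
$v\mapsto q_s(L_sv)$ are bounded by $1$ on $[0,1]$, so their coefficients are
bounded. Hence $c_sL_s\to0$, and along a subsequence these polynomials converge
to some $q$ with $b:=q(1)=\pm1$. The matrix in \eqref{eq:shear} at $t=L_sv$ then
tends to $u_{q(v)}$, uniformly for $v\in[0,1]$. Apply $\phi\in C_c(X^N)$ to
\eqref{eq:shear} and average over $(1-\delta)L_s\le t\le L_s$. Letting
$s\to\infty$ and then $\delta\to0$, we obtain
$\int\phi\,d\mu=\int\phi(y*u_b)\,d\mu(y)$ from \eqref{eq:birkhoff} and the
uniform continuity of $\phi$. This proves the claim.

Now let $\phi\in C_c(X^{N-1})$ and $\psi\in C_c(X)$. By the claim,
$\int\phi\otimes\psi\,d\mu$ does not change if $\psi$ is replaced by its ergodic
averages under $u_b$. Since Haar measure is mixing, these tend in $L^2$ to the
Haar integral of $\psi$. So $\mu$ is the product of $\nu$ and Haar measure, and
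is weakly mixing.
\end{proof}

\subsection{The induction}\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $t\in\R$ and $\eps>0$, let $B(t,\eps)\in\SL_2(\R)$ be the matrix with
positive diagonal that acts as $z\mapsto t+\eps z$. Put
$B_k(t,\eps):=B(F_k(t),\eps F_k'(r))$. As $(t,\eps)\to(r,0)$ we have
\begin{equation}\label{eq:taylor}
B_k(t,\eps)^{-1}F_k(t+\eps z)\longrightarrow z\quad\text{locally uniformly on }\C.
\end{equation}
Let $Y_0\subseteq X^N$ be the closed set of limit points of
$(\Gamma B_k(t,\eps))_k$ as $(t,\eps)\to(r,0)$. Replacing $(t,\eps)$ by
$(t+\eps\alpha,\eps\beta)$ and using \eqref{eq:taylor}, we see that $Y_0$ is
invariant under every $B(\alpha,\beta)$. By the Iwasawa decomposition, the closed
set $Y:=Y_0\cdot\SO_2(\R)$ is therefore invariant under $\SL_2(\R)$. The theorem
says that $Y=X^N$, and we prove this by induction on $N$.

\medskip\noindent\textbf{Step 1.} $Y$ contains a free point.

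Write $F_k(r+t)=c_0+c_1t+c_2t^2+\cdots$. As $c_1>0$, there is $g_k\in\SL_2(\R)$
acting as $z\mapsto c_0-c_1/(z+c_2/c_1)$. For bounded $z$ and $t\to+\infty$,
\[ g_k(t+z)=F_k(r-t^{-1})+c_1t^{-2}z+O(t^{-3}). \]
So $B_k(r-t^{-1},t^{-2})^{-1}g_ku_t$ tends to the identity map, and every limit
point of $(\Gamma g_ku_t)_k$ lies in $Y_0$. Since $g_k(\infty)=F_k(r)$, the point
$(\Gamma g_k)_k$ is free. By Lemma~\ref{lem:limit}, so is one of these limit
points.

In particular $Y\ne\emptyset$, which settles the case $N=1$. Now let $N>1$, and
let $C:=\{\Gamma u_t:t\in\R\}\cong\R/\Z$ be the standard closed horocycle.

\medskip\noindent\textbf{Step 2.} $Y$ contains $C\times\{p\}$ for some free
$p\in X^{N-1}$.

Let $(\Gamma g_k)_k$ now denote a free point of $Y$. For $k>1$, the map
$g_kg_1^{-1}$ is not in $\PGL_2(\Q)$, so it takes at most two points of
$\Q\cup\{\infty\}$ into $\Q\cup\{\infty\}$. Choose $\gamma\in\Gamma$ such that
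$g_kg_1^{-1}\gamma(\infty)$ is irrational for all $k>1$. Translating by
$g_1^{-1}\gamma$ gives a free point of $Y$ whose first coordinate lies on $C$ and
whose other coordinates are not periodic.

Let $\mu$ be the measure that Lemma~\ref{lem:limit} attaches to this point. It is
carried by $Y\cap(C\times X^{N-1})$, and its projection $\nu$ to $X^{N-1}$ is
weakly mixing by Lemma~\ref{lem:wm}. The conditional expectation on $X^{N-1}$ of
a non-trivial character of $C$ must vanish, as otherwise it would be an
eigenfunction for $\nu$ of non-zero frequency. So $\mu$ is the product of
Lebesgue measure on $C$ and $\nu$. Take for $p$ any free point in the support of
$\nu$.

\medskip\noindent\textbf{Step 3.} $Y=X^N$.

Write $p=(\Gamma p_2,\dots,\Gamma p_N)$, and let $y\in X^N$. Apply the induction
hypothesis, together with \eqref{eq:taylor}, to the M\"obius maps $p_2,\dots,p_N$
at a general real point. We get $\kappa\in\SO_2(\R)$ and $B_s=B(r_s,\eps_s)$,
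with $\eps_s\to0$, such that $\Gamma p_kB_s\to y_k\kappa$ for all $k>1$.

The set $CB_s$ consists of the points $\Gamma g$ for which the first column of
$g$ is $\sqrt{\eps_s}$ times a primitive integer vector. Every disc in $\R^2$
contains such a column for all large $s$, because primitive vectors have density
$6/\pi^2$ in its dilates. So there are $x_s\in C$ with $x_sB_s\to y_1\kappa$. The
points $(x_s,p)B_s$ lie in $Y$ and tend to $y\kappa$. Hence $y\in Y$.
\end{proof}

\section{Algebraic independence in towers}\label{sec:tower}

We continue the functions of Theorem~\ref{thm:tower} to a boundary arc on which
some of them are real. For those $f_k$, the functions $j(f_k)$ oscillate too much
to depend on the others, which can be handled by induction.

Throughout this section, $D$ is a disc centred on $\R$ and $D_+:=D\cap\uh$. A
holomorphic function $f$ on $D$ with $f(D_+)\subseteq\uh$ is called \emph{wild}
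if it is real on $D\cap\R$, and \emph{tame} if $f(D)\subseteq\uh$. If $f$ is not
wild, then it is tame on some smaller disc centred on $\R$.

\subsection{Wild functions}

\begin{lemma}\label{lem:wild}
Let $f_1,\dots,f_N$ be a free family of wild functions on $D$, and let $b$ be a
bounded holomorphic function on $D_+$. Then $j(f_1),\dots,j(f_N)$ are
algebraically independent over the subfield $\M(D)(b)$ of $\M(D_+)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_\alpha P_\alpha(b)\prod_kj(f_k)^{\alpha_k}=0$, where
$P_\alpha\in\M(D)[Z]$ and not all $P_\alpha(b)$ are zero. Dividing by their
greatest common divisor, we may assume that $\sum A_\alpha P_\alpha=1$ for some
$A_\alpha\in\M(D)[Z]$. Choose $r\in D\cap\R$ which is general for the $f_k$ and
is not a pole of any coefficient of the $A_\alpha$ or $P_\alpha$. Then
$f_k'(r)>0$, and the specialisations $p_\alpha\in\C[Z]$ of the $P_\alpha$ at $r$
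have no common root.

Take an integer $M$ larger than all the exponents $\alpha_k$, and apply
Theorem~\ref{thm:approx} with $h_kz=M^kz$. Evaluate the relation at
$r_s+\eps_s\kappa^{-1}z$ and let $s\to\infty$. By Montel's theorem, along a
subsequence we obtain a bounded holomorphic function $\beta$ on $\uh$ with
\[ \sum_\alpha p_\alpha(\beta)J_\alpha=0,\qquad\text{where }
J_\alpha(z):=\prod_kj(M^kz)^{\alpha_k}. \]
The $J_\alpha$ have distinct pole orders $\sum_k\alpha_kM^k$ at the cusp, so they
are linearly independent over $\C$. Hence the polynomial
$\sum p_\alpha(Z)J_\alpha$ has no constant root, and in particular is non-zero.
Its coefficients are invariant under $\Gamma_0(M^N)$, which therefore permutes
its finitely many holomorphic roots. So $\beta$ is invariant under a subgroup of
finite index in $\Gamma$. Being bounded, it extends to a compact modular curve
and is constant. This is a contradiction.
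\end{proof}

\subsection{Continuation to the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
A counterexample remains one when restricted to a suitable line. Indeed, choose a
point at which all $df_k$ are non-zero, the values $f_k$ lie in distinct
$\PGL_2(\Q)$-orbits, and each of the finitely many polynomial relations involved
has a non-vanishing coefficient. Then take a line through it whose direction is
annihilated by no $df_k$. So we may assume that $d=1$. Changing signs, we may
also assume that every $f_k$ maps $\Omega$ into $\uh$. We use induction on $n$,
the case $n=0$ being empty.

We build connected Riemann surfaces $S_k$, each containing a copy of $\Omega$
(made smaller if necessary), starting from the Riemann sphere $S_0$. Let
$S_k'\to S_{k-1}$ be the covering that Fact~\ref{fact:cover} attaches to the
minimal polynomial of $f_k$ over $\M(S_{k-1})$, so that $f_k$ continues
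meromorphically to $S_k'$. Let $S_k\subseteq S_k'$ be the component of
$f_k^{-1}(\uh)$ containing $\Omega$. Then $z$ and the functions $f_i,j(f_i)$ with
$i\le k$ continue to $S_k$, and satisfy the same algebraic relations on every
open subset of it.

\begin{claim*}
For each $k\geq1$ there are a disc $D$ and an open embedding $D_+\to S_k$ such
that:
\begin{enumerate}
\item[(i)] $z$ extends meromorphically to $D$, each of $f_1,\dots,f_k$ extends to
a tame or wild function on $D$, and at least one of them is wild;
\item[(ii)] each $f_i$ with $i\le k$ is algebraic over
$K_i:=\C(z,\,j(f_l):l<i,\ f_l\text{ tame})\subseteq\M(D)$.
\end{enumerate}
\end{claim*}

The claim for $k=n$ implies the theorem. By (i) and (ii), the tame $f_i$ form a
shorter tower, so their $j(f_i)$ are algebraically independent over $\C(z)$ by
induction. These functions and $z$ lie in $\M(D)$, and the remaining $j(f_i)$ are
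algebraically independent over $\M(D)$ by Lemma~\ref{lem:wild}. We prove the
claim by induction on $k$.

\medskip\noindent\textbf{Case 1.} $S_k\ne S_k'$. This holds for $k=1$, since
$S_1'$ is compact and $f_1$ is non-constant.

The boundary of $S_k$ in $S_k'$ is non-empty. By the local normal form of a
holomorphic map, it contains an arc on which $f_k$ is real. Near a point of this
arc where $f_k$ is unramified, use $f_k$ as a coordinate to identify a
neighbourhood with a disc $D$. Then $D_+\subseteq S_k$, the function $f_k$ is
wild, and $f_1,\dots,f_{k-1}$ are tame. So (i) holds, and (ii) is the hypothesis
of the theorem.

\medskip\noindent\textbf{Case 2.} $S_k=S_k'$.

Take $D_+\to S_{k-1}$ from the claim for $k-1$. The function $1/(f_k+\iu)$ is
bounded on $S_k'$. Let $b$ be a coefficient of its minimal polynomial over
$\M(S_{k-1})$. As a symmetric function of the values on the sheets, $b$ is
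bounded and holomorphic. It is also algebraic over
$\C(z,j(f_1),\dots,j(f_{k-1}))$, because all conjugates of $f_k$ are. That field
is generated over $K_k$ by the $j(f_i)$ with $f_i$ wild, and these are
algebraically independent over $K_k(b)$ by Lemma~\ref{lem:wild}. Comparing
transcendence degrees, we see that $b$ is algebraic over $K_k$. As this holds for
every coefficient, $f_k$ is algebraic over $K_k$, which is (ii).

Since $K_k\subseteq\M(D)$, we can pass to a smaller disc $D$ on which the minimal
polynomial of $f_k$ over $K_k$ has holomorphic coefficients and simple roots. Its
roots are then holomorphic on $D$, and $S_k\to S_{k-1}$ is unbranched over $D_+$.
Lift $D_+$ to $S_k$. There $f_k$ agrees with one of the roots, so it extends to
$D$. On a still smaller disc it is tame or wild, which gives (i).
\end{proof}

\begin{thebibliography}{AEK21}

\bibitem[Asl26]{Asl}
V.~Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409 (2026).

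\bibitem[AEK21]{AEK}
V.~Aslanyan, S.~Eterovi\'c and J.~Kirby, \emph{Differential existential
closedness for the $j$-function}, Proc. Amer. Math. Soc. \textbf{149} (2021),
1417--1429.

\bibitem[AK22]{AK}
V.~Aslanyan and J.~Kirby, \emph{Blurrings of the $j$-function}, Q. J. Math.
\textbf{73} (2022), 461--475.

\bibitem[DM93]{DM}
S.~G. Dani and G.~A. Margulis, \emph{Limit distributions of orbits of unipotent
flows and values of quadratic forms}, Adv. Soviet Math. \textbf{16}, Part~1
(1993), 91--137.

\bibitem[DS84]{DS}
S.~G. Dani and J.~Smillie, \emph{Uniform distribution of horocycle orbits for
Fuchsian groups}, Duke Math. J. \textbf{51} (1984), 185--194.

\bibitem[EW11]{EW}
M.~Einsiedler and T.~Ward, \emph{Ergodic Theory with a View towards Number
Theory}, Grad. Texts in Math. 259, Springer, 2011.

\bibitem[EH21]{EH}
S.~Eterovi\'c and S.~Herrero, \emph{Solutions of equations involving the modular
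$j$ function}, Trans. Amer. Math. Soc. \textbf{374} (2021), 3971--3998.

\bibitem[For81]{For}
O.~Forster, \emph{Lectures on Riemann Surfaces}, Grad. Texts in Math. 81,
Springer, 1981.

\bibitem[Gal21]{Gal}
F.~Gallinaro, \emph{Solving systems of equations of raising-to-powers type},
arXiv:2103.15675 (2021).

\bibitem[LM26]{LM}
F.~Labourie and S.~Mozes, \emph{The topological Ax--Lindemann theorem for the
complex hyperbolic space}, arXiv:2609.06440 (2026).

\bibitem[PT16]{PT}
J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J.
\textbf{165} (2016), 2587--2605.

\bibitem[Rad42]{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford
\textbf{13} (1942), 83--89.

\bibitem[Rat83]{Rat83}
M.~Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of
Math. \textbf{118} (1983), 277--313.

\bibitem[Rat91]{Rat91}
M.~Ratner, \emph{Raghunathan's topological conjecture and distributions of
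unipotent flows}, Duke Math. J. \textbf{63} (1991), 235--280.

\bibitem[Sha92]{Shabat}
B.~V. Shabat, \emph{Introduction to Complex Analysis, Part II}, Transl. Math.
Monogr. 110, Amer. Math. Soc., 1992.

\bibitem[Sha07]{Shah}
N.~A. Shah, \emph{Unipotent flows on products of $\mathrm{SL}(2,K)/\Gamma$'s},
arXiv:0708.4151 (2007).

\bibitem[UY16]{UY}
E.~Ullmo and A.~Yafaev, \emph{Algebraic flows on Shimura varieties},
arXiv:1610.01487 (2016).

\bibitem[Yan17]{Yang}
L.~Yang, \emph{Equidistribution of expanding translates of curves in homogeneous
spaces with the action of $(\mathrm{SO}(n,1))^k$}, arXiv:1706.01051 (2017).

\end{thebibliography}

\end{document}
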